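\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\del}{\partial}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
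\DeclareMathOperator{\charC}{CC}

\begin{document}

\title[Characteristic cycles via Betti numbers]
{Characteristic cycles of $A$-hypergeometric systems\\ via Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13N10, 32C38, 33C70, 14M25.}
\keywords{$A$-hypergeometric system, Euler--Koszul homology,
characteristic cycle, ranking lattice, Betti number.}

\begin{abstract}
Berkesch and Fern\'andez-Fern\'andez showed that the ranking lattices and
the $(A,L)$-umbrella determine the multiplicities in the $L$-characteristic
cycles of the Euler--Koszul homology of a toric ring. We give a short proof,
which expresses these multiplicities through the Betti numbers of one
explicitly constructed module over a power series ring.
\end{abstract}
\maketitle

\section*{Introduction}

Write $D$ for the Weyl algebra in $x=x_1,\dots,x_n$ and
$\del=\del_1,\dots,\del_n$ over $\CC$. A \emph{projective weight vector} is a
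pair $L=(L_x,L_\del)\in\QQ^n\times\QQ^n$ for which the entries of $L_x+L_\del$
are equal and positive. Assigning these weights to $x$ and $\del$ filters $D$,
with associated graded ring $\CC[x,\xi]$. The \emph{$L$-characteristic cycle}
$\charC^L(M)$ of a holonomic $D$-module $M$ is the cycle in $T^*\CC^n$ of
$\gr^L M$, for any good $L$-filtration on $M$.

Fix an integer $d\times n$ matrix $A=[a_{ij}]$ whose columns $a_1,\dots,a_n$
generate $\ZZ^d$ and lie in an open half-space. Its toric ring is
$S_A=\CC[\NN A]=\CC[\del]/I_A$, and its Euler operators are
$E_i=\sum_j a_{ij}x_j\del_j$. For $\beta\in\CC^d$, the $A$-hypergeometric
module of \cite{GGZ,GKZ},
\[
M_A(\beta):=D/D\cdot(I_A,\,E_1-\beta_1,\dots,E_d-\beta_d),
\]
is the zeroth of the Euler--Koszul homology modules $\HH_i(S_A,\beta)$ of
\cite{MMW}.

Schulze and Walther \cite{SW} indexed the components of
$\charC^L(M_A(\beta))$ by the faces $\tau$ of the $(A,L)$-umbrella. Let
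$\mu^{L,\tau}_{A,i}(\beta)$ be the multiplicity of $\HH_i(S_A,\beta)$ along the
component of $\tau$. They computed the alternating sum of these numbers, which
does not depend on $\beta$. The individual numbers can jump with $\beta$.
Berkesch and Fern\'andez-Fern\'andez \cite[Theorem~4.1]{BF} proved that, for
all $L$, $\tau$, $i$, and $\beta$, they can be computed by a spectral sequence
from the umbrella faces containing $\tau$ and the ranking lattices at $\beta$
of the faces of $A$ containing $\tau$. Their proof reruns Berkesch's
computation of the holonomic rank
\cite[Proposition~5.10, Theorems~6.1 and~6.6, Lemmas~6.9--6.15]{Ber} with
multiplicity in place of rank. We know of no other proof. The recent work of
Tan \cite{Tan} establishes upper semicontinuity of
$\mu^{L,\tau}_{A,0}(\beta)$ and refers to \cite{BF} for its value.

In this article we give a short proof of \cite[Theorem~4.1]{BF}, in the more
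explicit form of Theorem~\ref{thm:main}. An exact functor turns the
multiplicities into Betti numbers over $\CC[[s_1,\dots,s_d]]$, and it turns
the module attached to each ranking lattice into a free module over a quotient
of this ring. Over a local ring, a surjection from a free module of given rank
onto a given module is unique up to a change of basis. This forces all the maps
between the modules of the ranking lattices. So we never study an image, a
kernel, or a higher differential in Euler--Koszul homology, and we do not need
weakly toric modules. Besides textbook algebra, we use Hochster's theorem and
the background from \cite{MMW,SW} recalled in
\S\S\ref{sec:EK}--\ref{sec:CC}. The earlier proof uses these as well. No result
of \cite{Ber} or \cite{BF} is assumed.

Several ideas come from elsewhere. Ranking lattices, their truncation by a
shifted cone, and the reduction to the resulting modules are due to Berkesch.
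Lemmas~\ref{lem:free} and~\ref{lem:syzygy} are versions of
\cite[Proposition~3.2 and Theorem~6.1]{Ber} and \cite[Proposition~5.10]{Ber},
respectively. Construction~\ref{con:W}, its uniqueness, and the decomposition
behind Corollary~\ref{cor:linear} adapt the theory of pure sheaves on fans of
Barthel, Brasselet, Fieseler, and Kaup \cite{BBFK} and of Bressler and Lunts
\cite{BL}. Borisov and Mavlyutov \cite{BM} observed that the semigroup rings of
the faces of a Gorenstein cone form such a sheaf, and Borisov \cite{Bor}
related this to hypergeometric systems. What we add is the use of the functor
in Lemma~\ref{lem:functor} to bring this mechanism to bear on every $A$, $L$,
$\tau$, and $\beta$.

\subsection*{Outline}
Background occupies \S\S\ref{sec:EK}--\ref{sec:CC}. The exact functor is built
in \S\ref{sec:betti}, and the theorem is stated and proved in
\S\ref{sec:mults}.

\section{Euler--Koszul homology}\label{sec:EK}

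A \emph{face} $G\preceq A$ is the set of columns lying on a face of the cone
$\RR_{\geq0}A$; both $\varnothing$ and $A$ are faces. Let $G^\perp$ be the
space of linear forms on $\CC^d$ that vanish on $G$, and let $S_G=\CC[\NN G]$.

Grade $S_A$ by $\deg\del_j=a_j$. If $\mathbb S\subseteq\ZZ^d$ is a difference
of two sets that are stable under adding $\NN A$, then $\CC\{\mathbb S\}$
denotes the graded $S_A$-module with basis $\{t^c\mid c\in\mathbb S\}$ in which
$\del_jt^c$ is $t^{c+a_j}$ if $c+a_j\in\mathbb S$ and is $0$ otherwise. The
graded primes of $S_A$ correspond to the faces of $A$. Hence every finitely
generated graded $S_A$-module $N$ has a finite \emph{prime filtration}, with
factors of the form $\CC\{b+\NN G\}$ for $b\in\ZZ^d$ and $G\preceq A$.

Fix $\beta\in\CC^d$, and let $s=s_1,\dots,s_d$ be central variables. The rule
\[
s_i\cdot(P\otimes y):=P\,(E_i-\beta_i+\deg_i y)\otimes y
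\qquad(P\in D,\ y\in N\text{ homogeneous})
\]
makes $D\otimes_{\CC[\del]}N$ a finitely generated $D[s]$-module, and this is
an exact functor of $N$. The \emph{Euler--Koszul homology} of $N$ is the Koszul
homology
\[
\HH_i(N,\beta):=H_i(s;\,D\otimes_{\CC[\del]}N).
\]
Suppose that the degrees of $N$ lie in $b+\ZZ G$. Then $\del_jN=0$ for
$a_j\notin G$, so the rule above gives
\begin{equation}\label{eq:scalar}
h(s)=h(b-\beta)\ \text{ on }D\otimes_{\CC[\del]}N,
\quad\text{for all }h\in G^\perp.
\end{equation}

\begin{theorem}[{\cite[Proposition~5.1 and Theorem~6.6]{MMW}}]\label{thm:MMW}
If $N$ is a finitely generated graded $S_A$-module, then each $\HH_i(N,\beta)$
is holonomic. If $N$ is also maximal Cohen--Macaulay, then $\HH_i(N,\beta)=0$
for $i>0$.
\end{theorem}

We also use Hochster's theorem \cite{Hoc}: the semigroup ring of the lattice
points in a rational polyhedral cone is Cohen--Macaulay.

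\section{Characteristic cycles and the umbrella}\label{sec:CC}

Let $L$ be a projective weight vector. Consider the cone in $\RR^{1+d}$
spanned by $(1,0)$ and the vectors $(L_{\del_j},a_j)$. Its faces that miss
$(1,0)$ form the \emph{$(A,L)$-umbrella} $\Phi_A^L$. We record such a face as
the set $\tau$ of columns $a_j$ for which $(L_{\del_j},a_j)$ lies on it. Let
$\overline{C_A^\tau}\subseteq T^*\CC^n$ be the closure of the set of $(x,\xi)$
such that, for some $t\in(\CC^*)^d$,
\[
\xi_j=t^{a_j}\ \ (a_j\in\tau),\qquad \xi_j=0\ \ (a_j\notin\tau),
\qquad \textstyle\sum_j a_jx_j\xi_j=0.
\]
This variety is irreducible of dimension $n$.

For holonomic $M$, let $\mu^{L,\tau}(M)$ be the length of $\gr^LM$ at the
generic point of $\overline{C_A^\tau}$. It is finite because
$\dim\gr^LM\leq n$. Indeed, if $M=D/J$, then the ordered monomials in any set
of variables that is algebraically independent modulo $\gr^LJ$ are linearly
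independent in $M$, which has Gelfand--Kirillov dimension at most $n$. The
number $\mu^{L,\tau}(M)$ is independent of the good filtration and additive in
short exact sequences \cite[Definition~4.4 and Lemma~4.5]{SW}. Put
\[
\mu^{L,\tau}_{A,i}(\beta):=\mu^{L,\tau}(\HH_i(S_A,\beta)).
\]

For $G\preceq A$, define the combinatorial quantity
\begin{equation}\label{eq:muG}
\mu_G^{L,\tau}:=\sum_{\tau'}\,[\ZZ G:\ZZ\tau']\,
[\ZZ\tau'\cap\QQ\tau:\ZZ\tau]\,
\vol\big(\conv\pi(\tau'\cup\{0\})\minus\conv\pi(\tau'\minus\tau)\big).
\end{equation}
Here $\tau'$ runs over the members of $\Phi_A^L$ with
$\tau\subseteq\tau'\subseteq G$ and $\QQ\tau'=\QQ G$, the map $\pi$ is the
projection of $\ZZ\tau'$ onto $\ZZ\tau'/(\ZZ\tau'\cap\QQ\tau)$, and $\vol$
gives volume $1$ to a unit simplex of this quotient lattice. In particular,
$\mu_\varnothing^{L,\varnothing}=1$, and $\mu_G^{L,\tau}=0$ if
$\tau\not\subseteq G$.

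\begin{theorem}[{\cite[Corollary~4.13 and Theorem~4.21]{SW}}]\label{thm:SW}
For all $\tau\in\Phi_A^L$ and $\beta\in\CC^d$,
\[
\textstyle\sum_i(-1)^i\mu^{L,\tau}_{A,i}(\beta)=\mu_A^{L,\tau}.
\]
\end{theorem}

We will apply Theorems~\ref{thm:MMW} and~\ref{thm:SW} to a face $G$, viewed as
a matrix by choosing a basis of $\ZZ G$; for $G=\varnothing$ both are trivial.
The umbrella of $G$ is $\{\tau\in\Phi_A^L\mid\tau\subseteq G\}$, so the
alternating sum for $G$ is \eqref{eq:muG}.

\section{Multiplicities are Betti numbers}\label{sec:betti}

From now on, fix $L$ and $\tau\in\Phi_A^L$, and let $R:=\CC[[s]]$. The Betti
numbers of a finitely generated $R$-module $W$ are
$b_i(W):=\dim_\CC\Tor_i^R(W,\CC)=\dim_\CC H_i(s;W)$. The next lemma rests on
the familiar fact that maps into an injective hull count composition factors.

\begin{lemma}\label{lem:functor}
There is an exact $\CC[s]$-linear functor $\Psi$ from finitely generated
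$D[s]$-modules to $R$-modules such that
\begin{enumerate}
\item $\dim_\CC\Psi(M)=\mu^{L,\tau}(M)$ if $\langle s\rangle M=0$ and $M$ is
holonomic, and
\item $\Psi(M)$ is finitely generated if $M/\langle s\rangle M$ is holonomic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z:=\bigoplus_T T^{\oplus\mu^{L,\tau}(T)}$, where $T$ runs over the
isomorphism classes of simple holonomic $D$-modules and $s$ acts by zero. Let
$I$ be the injective hull of $Z$ over $D[s]$, and define
\[
\Psi(M):=\Hom_\CC\big(\Hom_{D[s]}(M,I),\,\CC\big).
\]
This functor is exact and $\CC[s]$-linear. Since $Z$ is essential in $I$, it
contains every simple submodule of $I$. As $\Hom_D(T,T)=\CC$ by Dixmier's form
of Schur's lemma, (1) holds for $M=T$. It follows in general because holonomic
modules have finite length and both sides are additive.

Let $M'\subseteq I$ be a finitely generated submodule. For large $k$, the
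operators $s_j^k$ and $s_j^{k+1}$ have the same kernel on the Noetherian module
$M'$. Then $s_j^kM'\cap Z=0$, so $s_j^kM'=0$. Thus each element of
$H:=\Hom_{D[s]}(M,I)$ is killed by a power of $\langle s\rangle$, which makes
$H$ and $\Psi(M)$ functorially into $R$-modules. The socle of $H$ is
$\Hom_{D[s]}(M/\langle s\rangle M,I)$. Under the hypothesis of (2), it has
finite dimension $r$ by (1). Hence $H$ embeds in $r$ copies of the injective
hull $\CC[s_1^{-1},\dots,s_d^{-1}]$ of the residue field of $R$, and its dual
$\Psi(M)$ is a quotient of $R^r$.
\end{proof}

For a finitely generated graded $S_A$-module $N$, set
$\widehat N:=\Psi(D\otimes_{\CC[\del]}N)$. By Theorem~\ref{thm:MMW}, this
defines an exact functor to finitely generated $R$-modules. Being exact and
$\CC[s]$-linear, $\Psi$ commutes with Koszul homology, so
\begin{equation}\label{eq:betti}
\mu^{L,\tau}_{A,i}(\beta)=b_i(\widehat S_A)\qquad\text{for all }i.
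\end{equation}

\section{Computing the multiplicities}\label{sec:mults}

Consider the finite set of cosets
\[
\Lambda:=\{b+\ZZ G\mid G\preceq A,\ b\in\ZZ^d\cap(\beta+\CC G)\},
\]
ordered by inclusion. Each $\lambda\in\Lambda$ determines its face
$G_\lambda$, and $\nu\subseteq\lambda$ implies $G_\nu\subseteq G_\lambda$. Put
\[
U:=\{\lambda\in\Lambda\mid\lambda\cap\NN A=\varnothing\}
\qquad\text{and}\qquad
U_\tau:=\{\lambda\in U\mid\tau\subseteq G_\lambda\}.
\]
The members of $U$ are the \emph{ranking lattices} at $\beta$. In the notation
of \cite{BF}, those with face $G$ are the translates that make up
$\EE_G^\beta$, and those in $U_\tau$ make up $\EE_\tau^\beta$. For
$G\preceq A$, let
\[
R_G:=R/\langle h(s)\mid h\in G^\perp\rangle,
\]
a power series ring in $\dim\CC G$ variables.

\begin{construction}\label{con:W}
For $\lambda\in U_\tau$, let $W_\lambda$ be the free $R_{G_\lambda}$-module of
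rank $\mu^{L,\tau}_{G_\lambda}$. We define maps $W_\lambda\to W_\nu$ for
$\nu\subsetneq\lambda$ in $U_\tau$, treating smaller lattices first. When
$\lambda$ is reached, the module of compatible tuples
\[
W_{<\lambda}:=\varprojlim_{\nu\in U_\tau,\ \nu\subsetneq\lambda}W_\nu
\]
is already defined, and it is finitely generated over $R_{G_\lambda}$. Choose
minimal generators $w_1,\dots,w_k$ for it. Define $W_\lambda\to W_{<\lambda}$
by sending the first $k$ basis vectors to $w_1,\dots,w_k$ and the others to
$0$. At the end, set
\[
W:=\varprojlim_{\lambda\in U_\tau}W_\lambda .
\]
\end{construction}

The only inputs are the ranking lattices in $U_\tau$ and the numbers
\eqref{eq:muG}, which are read off from the faces of $\Phi_A^L$ containing
$\tau$. Thus the following statement contains \cite[Theorem~4.1]{BF}.

\begin{theorem}\label{thm:main}
For every projective weight vector $L$, every $\tau\in\Phi_A^L$, and every
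$\beta\in\CC^d$, the following hold.
\begin{enumerate}
\item Construction~\ref{con:W} can always be carried out; that is,
$k\leq\mu^{L,\tau}_{G_\lambda}$ at each step. Up to isomorphism, the inverse
system $(W_\lambda)$ does not depend on the choices made.
\item The multiplicities of $\overline{C_A^\tau}$ in the cycles
$\charC^L(\HH_i(S_A,\beta))$ are
\[
\mu^{L,\tau}_{A,i}(\beta)=
\begin{cases}
\mu_A^{L,\tau}+b_1(W)-b_0(W)&\text{if }i=0,\\
b_{i+1}(W)&\text{if }i>0.
\end{cases}
\]
\item These Betti numbers are computed by a spectral sequence
\[
E_1^{p,-q}=
\bigoplus_{\lambda_0\subsetneq\dots\subsetneq\lambda_p\text{ in }U_\tau}
\Big({\textstyle\bigwedge^q}\,G_{\lambda_0}^\perp\Big)
^{\oplus\mu^{L,\tau}_{G_{\lambda_0}}}
\ \Longrightarrow\ \Tor^R_{q-p}(W,\CC),
\]
all of whose pages and differentials are determined by the system
$(W_\lambda)$.
\end{enumerate}
\end{theorem}

We first record a consequence that separates the role of $\beta$ from that of
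$L$ and $\tau$.

\begin{cor}\label{cor:linear}
There are integers $c_{i,G}(\beta)$, independent of $L$ and $\tau$, such that
\[
\mu^{L,\tau}_{A,i}(\beta)=\sum_{G\preceq A}c_{i,G}(\beta)\,\mu_G^{L,\tau}.
\]
\end{cor}

\begin{proof}
For $\nu\in U$, run Construction~\ref{con:W} on all of $U$, using rank $1$ at
$\nu$ and the least possible rank $k$ at every other step. The resulting system
$(W^\nu_\lambda)$ does not involve $L$ or $\tau$, and $W^\nu_\lambda=0$ unless
$\nu\subseteq\lambda$. Call its limit $W^\nu$. Extend $(W_\lambda)$ by zero to
$U$, and let $m_\nu$ be the number of basis vectors of $W_\nu$ that are sent to
$0$. By induction on $\lambda$, the system
$\bigoplus_\nu(W_\lambda^\nu)^{\oplus m_\nu}$ is one possible outcome of the
construction of $(W_\lambda)$. Hence
\[
b_i(W)=\sum_\nu m_\nu\, b_i(W^\nu)
\qquad\text{and}\qquad
\mu^{L,\tau}_{G_\lambda}=\sum_\nu m_\nu\rank W^\nu_\lambda
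\quad(\lambda\in U).
\]
The second set of equations is unitriangular, so it can be solved for the
$m_\nu$ over $\ZZ$. Now apply Theorem~\ref{thm:main}(2).
\end{proof}

To prove Theorem~\ref{thm:main}, we realize $(W_\lambda)$ by truncating the
lattices. Choose $\gamma\in\QQ^d$ lying on exactly the same subspaces
$b+\CC G$ as $\beta$, where $b\in\ZZ^d$ and $G\preceq A$. This is possible
because these subspaces are defined over $\QQ$ and form a locally finite
family: those through $\beta$ intersect in a rational affine subspace $Y$, and
each of the others meets $Y$ in a proper, possibly empty, affine subspace. Set
\[
\cC:=\ZZ^d\cap(\gamma+\RR_{\geq0}A).
\]
Every $\lambda\in\Lambda$ meets $\cC$, since $\lambda-\gamma$ is a translate of
a full lattice in $\RR G_\lambda$. We will also use that
\begin{equation}\label{eq:meet}
(b+\NN G)\cap(b'+\NN G)\neq\varnothing\qquad\text{whenever }b-b'\in\ZZ G.
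\end{equation}

For $c\in\cC$, let $G(c)$ be the smallest face whose cone contains $c-\gamma$.
By the choice of $\gamma$, the coset $\lambda(c):=c+\ZZ G(c)$ is the least
member of $\Lambda$ that contains $c$. Since $G(c+a_j)$ contains both $G(c)$
and $a_j$, we have $\lambda(c)\subseteq\lambda(c+a_j)$. Therefore each downward
closed subset $\Sigma\subseteq\Lambda$, such as $U$, defines a quotient
\[
P_\Sigma:=\CC\{c\in\cC\mid\lambda(c)\in\Sigma\}
=\CC\big\{\cC\cap\textstyle\bigcup_{\lambda\in\Sigma}\lambda\big\}
\]
of $\CC\{\cC\}$. In particular, we have modules
$P_\lambda:=\CC\{\cC\cap\lambda\}$ and surjections $P_\lambda\to P_\nu$ for
$\nu\subseteq\lambda$. Summing over chains in $\Sigma$, with the usual
alternating signs, gives a complex
\begin{equation}\label{eq:chains}
0\to P_\Sigma\to\bigoplus_{\lambda_0}P_{\lambda_0}
\to\bigoplus_{\lambda_0\subsetneq\lambda_1}P_{\lambda_0}
\to\bigoplus_{\lambda_0\subsetneq\lambda_1\subsetneq\lambda_2}P_{\lambda_0}
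\to\cdots.
\end{equation}
It is exact. Indeed, its part of degree $c\in\cC$ vanishes if
$\lambda(c)\notin\Sigma$. Otherwise that part is the augmented cochain complex
of the order complex of $\{\lambda\in\Sigma\mid c\in\lambda\}$, which is a cone
with apex $\lambda(c)$.

\begin{lemma}\label{lem:free}
Let $\lambda\in\Lambda$ and $G=G_\lambda$. Then $P_\lambda$ is finitely
generated, and $\widehat P_\lambda$ is a free $R_G$-module of rank
$\mu_G^{L,\tau}$.
\end{lemma}

\begin{proof}
Fix $c\in\cC\cap\lambda$ and an integer $m>0$ with $m(c-\gamma)\in\ZZ G$. The
ring $\CC[\frac1m\ZZ G\cap\RR_{\geq0}G]$ is finite over $S_G$, and it is
Cohen--Macaulay by Hochster's theorem. Translation by $-\gamma$ identifies
$P_\lambda$ with its direct summand in the coset $\lambda-\gamma$ of $\ZZ G$.
So $P_\lambda$ is a finitely generated maximal Cohen--Macaulay $S_G$-module.

Let $N$ be $P_\lambda$ or its submodule $N_0:=\CC\{c+\NN G\}$. Since
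$c-\beta\in\CC G$, equation \eqref{eq:scalar} shows that $\widehat N$ is an
$R_G$-module. Let $D_G$ be the Weyl algebra in the variables indexed by $G$,
and let $x'$ be the remaining $x$-variables. Then
\[
D\otimes_{\CC[\del]}N=\CC[x']\otimes_\CC(D_G\otimes_{\CC[\del_G]}N).
\]
Choose linear forms $h_1,\dots,h_e$ on $\CC^d$ that restrict to a basis of
$\Hom(\ZZ G,\ZZ)$. The $h_j(s)$ form a regular system of parameters of $R_G$.
Their Koszul homology on the displayed module is $\CC[x']\otimes\HH_i^G$, where
$\HH_i^G$ is the Euler--Koszul homology of $N$ for the matrix $G$, after $c$ is
subtracted from $\beta$ and from the degrees of $N$. By
Lemma~\ref{lem:functor},
\begin{equation}\label{eq:face}
\dim_\CC\Tor_i^{R_G}(\widehat N,\CC)=\mu^{L,\tau}(\CC[x']\otimes\HH_i^G).
\end{equation}
Now $\gr^L(\CC[x']\otimes\HH_i^G)=\CC[x']\otimes\gr^L\HH_i^G$, with $\xi_j$
acting by zero for $a_j\notin G$. If $\tau\not\subseteq G$, then
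\eqref{eq:face} is therefore zero, and $\widehat P_\lambda=0$ by Nakayama's
lemma, as required. So assume that $\tau\subseteq G$. Then
$\overline{C_A^\tau}$ is the product of $\overline{C_G^\tau}$ and the zero
section over the $x'$-space, so \eqref{eq:face} is the multiplicity of
$\HH_i^G$ along $\overline{C_G^\tau}$.

For $N=P_\lambda$, Theorem~\ref{thm:MMW} shows that \eqref{eq:face} vanishes
when $i>0$, so $\widehat P_\lambda$ is free over $R_G$. For $N=N_0$,
Theorem~\ref{thm:SW} shows that the alternating sum of \eqref{eq:face}, which
is the rank of $\widehat N_0$, equals $\mu_G^{L,\tau}$. It remains to see that
$\widehat P_\lambda/\widehat N_0$ is torsion. By \eqref{eq:meet}, each factor
$\CC\{b+\NN G'\}$ in a prime filtration of $P_\lambda/N_0$ has
$G'\subsetneq G$. Take $h\in(G')^\perp\minus G^\perp$. By \eqref{eq:scalar},
the nonzero element $h(s)-h(b-\beta)$ of the domain $R_G$ kills the
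corresponding factor of $\widehat P_\lambda/\widehat N_0$.
\end{proof}

\begin{lemma}\label{lem:syzygy}
There is an exact sequence
$0\to\widehat S_A\to R^{\mu_A^{L,\tau}}\to\widehat P_U\to0$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\CC\{\cC\}\to P_U$. By Lemma~\ref{lem:free} for
$\lambda=\ZZ^d$, it suffices to show that $\widehat K\cong\widehat S_A$. Both
$S_A$ and $K$ contain $\CC\{\cC\cap\NN A\}$, and the two quotients have degree
sets
\[
\NN A\minus\cC
\qquad\text{and}\qquad
\cC\minus\big(\NN A\cup\textstyle\bigcup_{\lambda\in U}\lambda\big).
\]
Neither set contains any $b+\NN G$ with $\lambda:=b+\ZZ G\in\Lambda$. For the
first set, $\lambda$ meets $\cC$, so $b+\NN G$ meets $\cC$ by \eqref{eq:meet}.
For the second, either $\lambda\in U$, or else $\lambda$ meets $\NN A$ and then
so does $b+\NN G$.

Thus each factor $N=\CC\{b+\NN G\}$ in a prime filtration of either quotient
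has $b-\beta\notin\CC G$. Choose $h\in G^\perp$ with $h(b-\beta)\neq0$. By
\eqref{eq:scalar}, the unit $h(s)-h(b-\beta)$ of $R$ kills $\widehat N$. Hence
both inclusions become isomorphisms under $N\mapsto\widehat N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply $N\mapsto\widehat N$ to \eqref{eq:chains}, with $\Sigma\subseteq U$. The
result is exact, and by Lemma~\ref{lem:free} only the chains in
$\Sigma\cap U_\tau$ contribute to it. In particular,
\begin{equation}\label{eq:limit}
\widehat P_\Sigma=\varprojlim_{\lambda\in\Sigma\cap U_\tau}\widehat P_\lambda .
\end{equation}

We show by induction that, whatever choices are made in
Construction~\ref{con:W}, there are isomorphisms
$W_\lambda\cong\widehat P_\lambda$ commuting with the maps of the two systems.
Suppose that they have been found for the lattices treated before $\lambda$.
By \eqref{eq:limit}, they identify $W_{<\lambda}$ with $\widehat P_\Sigma$ for
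$\Sigma=\{\nu\in\Lambda\mid\nu\subsetneq\lambda\}$. The surjection
$P_\lambda\to P_\Sigma$ therefore gives a surjection
$\widehat P_\lambda\to W_{<\lambda}$. Its source is free of rank
$\mu^{L,\tau}_{G_\lambda}$ over the local ring $R_{G_\lambda}$, by
Lemma~\ref{lem:free}. Lifts of the minimal generators $w_1,\dots,w_k$ are
linearly independent modulo the maximal ideal. Hence
$k\leq\mu^{L,\tau}_{G_\lambda}$, and the lifts extend to a basis of
$\widehat P_\lambda$. Subtracting combinations of the lifts from the other
basis vectors, we may assume that the latter map to $0$. This basis gives the
required isomorphism $W_\lambda\cong\widehat P_\lambda$, which proves (1).

It follows from \eqref{eq:limit} that $W\cong\widehat P_U$. Now (2) results
from \eqref{eq:betti} and the long exact sequence of $\Tor^R_\bullet(-,\CC)$
for the sequence in Lemma~\ref{lem:syzygy}.

Finally, for $\Sigma=U$, the complex \eqref{eq:chains} has become a finite
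resolution $0\to W\to B^0\to B^1\to\cdots$, where
$B^p=\bigoplus_{\lambda_0\subsetneq\dots\subsetneq\lambda_p}W_{\lambda_0}$ and
the differentials are signed sums of the maps of the system $(W_\lambda)$. The
Koszul complex of $s$ on $B^\bullet$ is a bounded double complex with total
homology $\Tor^R_\bullet(W,\CC)$. Since
$H_q(s;R_G)\cong\bigwedge^qG^\perp$, taking Koszul homology first gives the
spectral sequence in (3).
\end{proof}

\begin{remark}
The formula in Theorem~\ref{thm:main} is effective. One may run
Construction~\ref{con:W} with graded modules over $\QQ[s]$, choosing the $w_j$
homogeneous and giving the corresponding basis vectors their degrees. The flat
extension $\QQ[s]\to R$ preserves finite limits, minimal homogeneous
generators, and Betti numbers. So all the multiplicities come from finitely
many syzygy computations in $d$ commuting variables.
\end{remark}

\begin{example}
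We revisit \cite[Example~4.10]{BF}, where
\[
A=\begin{bmatrix}
2&3&0&0&0&0&1\\
0&0&1&3&0&0&1\\
0&0&0&0&1&2&1
\end{bmatrix}
\qquad\text{and}\qquad\beta=(1,0,0)^t.
\]
Here $U$ consists of $\{\beta\}$, $\beta+\ZZ G_1$, and $\beta+\ZZ G_2$, with
$G_1=\{a_3,a_4\}$ and $G_2=\{a_5,a_6\}$. Take $\tau=\varnothing$ and write
$r_j=\mu_{G_j}^{L,\varnothing}$. Construction~\ref{con:W} gives
\[
W=R_{G_1}^{r_1}\times_\CC R_{G_2}^{r_2}\cong
(R/\langle s_1,s_3\rangle)^{r_1-1}\oplus
(R/\langle s_1,s_2\rangle)^{r_2-1}\oplus
R/\langle s_1,s_2s_3\rangle .
\]
Each cyclic summand has Betti numbers $1,2,1$. Hence, for every $L$,
\[
\mu^{L,\varnothing}_{A,0}(\beta)-\mu_A^{L,\varnothing}
=\mu^{L,\varnothing}_{A,1}(\beta)=r_1+r_2-1 .
\]
The order filtration has $(r_1,r_2)=(3,2)$, and $L_\del=(1,4,1,4,1,3,1)$ has
$(r_1,r_2)=(1,1)$. The resulting jumps $4$ and $1$ agree with those found in
\cite{BF}.
\end{example}

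\end{document}
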